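# Acyclic complexes for $Lie^{(2)}_n$ and proofs of two conjectures of Sundaram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundaram proved that the regular representation of $S_n$ is a sum of exterior powers of modules $Lie^{(2)}_n$. Equivalently, the alternating sum of their symmetric powers vanishes. We refine this to a graded identity with an explicit Schur-positive remainder, which proves her conjecture that every truncated alternating sum is a representation. We realise the identity by a functorial exact complex and answer her two questions on algebraic complexes. We also prove her conjecture on the analogue of the Whitehouse module. For $n\ge33$ we solve the corresponding problem for every pair of characters of the cyclic groups $C_{n-1}$ and $C_n$.

## 1. Background and results

We work over $\mathbb C$ and use standard notation for symmetric functions. Brackets denote plethysm, and $F|_n$ is the degree-$n$ part of $F$.

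For $u\in\mathbb Z/n$, let $\ell_n^{(u)}$ be the Frobenius characteristic of the $S_n$-module induced from the character $(1\,2\cdots n)\mapsto e^{2\pi iu/n}$ of $C_n$. For a set $S$ of primes, let $P(S)$ be the set of positive integers whose prime factors all lie in $S$. Let $n_S$ be the largest divisor of $n$ in $P(S)$. Following [S], put
$$Lie_n^S=\ell_n^{(n_S)},\qquad Lie_n^{(2)}=Lie_n^{\{2\}},\qquad L=\sum_{n\ge1}Lie^{(2)}_n,\qquad L_{\ge2}=L-p_1 .$$

### Previously known results

The main theorem of [S] (Theorems 2.3 and 2.5; see also [S2]) gives the equivalent identities
$$\sum_{r\ge0}e_r[L]=\frac1{1-p_1},\qquad \sum_{r\ge0}(-1)^rh_r[L]=1-p_1. \tag{1}$$
Define
$$Vh_k(n)=h_{n-k}[L]\big|_n,\qquad U_k(n)=Vh_k(n)-Vh_{k-1}(n)+\dots+(-1)^kVh_0(n).$$
Then (1) says that $U_{n-1}(n)=0$ for $n\ge2$. Section 2 of [S] poses the following problems.

* **Conjecture 1.** $U_k(n)$ is Schur-positive for all $0\le k\le n-1$. Sundaram proved this for $k\le3$ and tabulated the cases $n=6,7$.
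* **Conjecture 2.** $p_1Lie^{(2)}_{n-1}-Lie^{(2)}_n$ is Schur-positive if and only if $n$ is not a power of $2$. Sundaram proved the "only if" direction and checked $n\le32$ by computer. (One must exclude $n=2$, where the difference is $e_2$.)
* **Two questions.** Is there a complex with terms $h_r[L_{\ge2}]|_n$ and homology $s_{(2,1^{n-2})}$? Is there a complex explaining the decomposition of the top homology of the complex of injective words into the pieces $e_k[L_{\ge2}]|_n$?

The classical counterparts for $Lie_n$ are in [S0], [RW], [HR] and [HH], respectively.

In 2026, Hou [Ho] and Oh [O] proved other conjectures from [S]. These concern sums of the functions $Lie_{n/d}[p_d]$ and the products $\prod_{m\in T}(1-p_m)^{-1}$. To my knowledge, the problems listed above have remained open.

### New results

Let $t$ be a scalar variable, and put
$$H_t=\sum_{r\ge0}t^rh_r,\qquad K=\sum_{c\ge0}s_{(2,1^c)},\qquad K_0=p_1,\qquad K_{i+1}=K[K_i],$$
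$$Q_t=\sum_{b\ge2,\ c\ge0}\left(t^{b-1}s_{(b,1^c)}+t^{b}s_{(b,2,1^c)}\right).$$

**Theorem A.** *We have*
$$\sum_{r\ge0}t^rh_r[L]=1+tp_1+(1+t)\sum_{i\ge0}H_t[K_0+\dots+K_{i-1}]\;Q_t[K_i]. \tag{2}$$
*For $n\ge2$, the function $U_k(n)$ is the degree-$n$ part of the coefficient of $t^{n-k-1}$ in the sum over $i$. In particular, Conjecture 1 holds.*

Sundaram's theorem (1) is the specialisation $t=-1$.

**Theorem B.** *There is a functor $\mathcal L=\bigoplus_{n\ge1}\mathcal L_n$ on vector spaces, with $\mathcal L_n$ polynomial of character $Lie_n^{(2)}$, that has the following properties.*

1. *There is a natural isomorphism $\Lambda(\mathcal LV)\cong T(V)$, given by ordered products of antisymmetric tensors.*
2. *Both $\operatorname{Sym}(\mathcal LV)$ and $\operatorname{Sym}(\mathcal L_{\ge2}V)$ carry natural differentials that raise symmetric degree by one. Their cohomology is $\mathbb C\oplus V$ and $\mathbb C\oplus\bigoplus_{c\ge0}\mathbb S_{(2,1^c)}V$, respectively, in symmetric degrees $0$ and $1$.*
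3. *The augmented chain complex of injective words on $n$ letters is a direct sum of $S_n$-subcomplexes indexed by $k\ge0$. The $k$th subcomplex has homology only in top degree, with characteristic $e_k[L_{\ge2}]|_n$.*

**Theorem C.** *For $n\ge3$, the function $p_1Lie^{(2)}_{n-1}-Lie^{(2)}_n$ is Schur-positive if and only if $n$ is not a power of $2$. Thus Conjecture 2 holds.*

The proof does not use Sundaram's computer verification. For $n\ge33$ we prove more. Given $u\in\mathbb Z/n$ and $v\in\mathbb Z/(n-1)$, put
$$W(u,v)=p_1\ell_{n-1}^{(v)}-\ell_n^{(u)},\qquad u^*=u+\tbinom n2,\qquad v^*=v+\tbinom{n-1}2 .$$

**Theorem D.** *Let $n\ge33$. Every negative Schur coefficient of $W(u,v)$ equals $-1$. The coefficient of $s_\lambda$ is negative exactly when one of the triples $(\lambda,u,v)$ and $(\lambda',u^*,v^*)$ has one of the following forms:*

* (i) *$\lambda=(n)$, $u=0$, $v\neq0$;*
* (ii) *$\lambda=(n-2,2)$, $n$ even, $u$ even, $v=0$;*
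* (iii) *$\lambda=(n-2,1,1)$, $n$ odd, $u=0$, $v$ even.*

**Corollary E.** *Let $S$ be any set of primes and let $n\ge33$. Then $p_1Lie^S_{n-1}-Lie^S_n$ fails to be Schur-positive exactly in the following cases:*

* *$n\in P(S)$;*
* *$2\in S$, $n$ is even, and $n-1\in P(S)$;*
* *$2\notin S$, $n\equiv2\pmod 4$, and $n/2$ or $n-1$ lies in $P(S)$.*

Applied to $3\le n\le32$, this rule gives $3,6,9,10,18,27$ for $S=\{3\}$ and $5,6,10,25,26$ for $S=\{5\}$. These are exactly the exceptions found by computer in [S].

## 2. Proof of Theorem A

We use Sundaram's expansion
$$L=K_0+K_1+K_2+\cdots, \tag{3}$$
and first recall how it follows from (1). Let $E=\sum_r e_r$. Pieri's rule gives $(1-p_1)E=1-K$, so $E[K_i]=(1-K_{i+1})/(1-K_i)$. The series $K_i$ starts in degree $2^i$. Hence the product over $i$ converges and telescopes to
$$E\Big[\sum_iK_i\Big]=\frac1{1-p_1}=E[L].$$
Since $E-1$ is invertible under plethysm, (3) follows.

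**Lemma 1.** $H_t\cdot(1+tK)=1+tp_1+(1+t)Q_t$.

*Proof.* For $a,c\ge0$, Pieri's rule gives
$$h_as_{(2,1^c)}=s_{(a+2,1^c)}+\mathbf 1_{a\ge1}\,s_{(a+1,1^{c+1})}+\mathbf 1_{a,c\ge1}\,s_{(a+1,2,1^{c-1})}+\mathbf 1_{a\ge2}\,s_{(a,2,1^c)}.$$
This product occurs in $tH_tK$ with weight $t^{a+1}$. Fix $b\ge2$ and $c\ge 0$.

The function $s_{(b,1^c)}$ receives $t^{b-1}$ from the first term. It receives $t^b$ from the second term if $c\ge1$, and from $H_t$ itself if $c=0$.

The function $s_{(b,2,1^c)}$ receives $t^b$ from the third term and $t^{b+1}$ from the fourth.

The only terms left over are $1+th_1$. ∎

Now set $A_i=H_t[K_0+\dots+K_{i-1}]\,(1+tK_i)$. Then $A_0=1+tp_1$, and by (3), $A_i$ converges degree by degree to $H_t[L]$. Substitute $K_i$ into Lemma 1 and use $H_t[F+G]=H_t[F]H_t[G]$. This gives
$$A_{i+1}-A_i=(1+t)\,H_t[K_0+\dots+K_{i-1}]\;Q_t[K_i].$$
Summing over $i$ proves (2).

Fix $n\ge2$, and write the degree-$n$ part of the sum over $i$ in (2) as $\sum_rP_rt^r$. Products and plethysms of Schur-positive functions are Schur-positive, so each $P_r$ is Schur-positive. By (2),
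$$h_r[L]|_n=P_r+P_{r-1}.$$
The left side vanishes for $r>n$, so $P_r=0$ for $r\ge n$. The alternating sum defining $U_k(n)$ therefore telescopes to $P_{n-k-1}$. The case $n=1$ of the conjecture is trivial. ∎

For example, when $n\ge5$ the theorem gives
$$U_2(n)=s_{(n-2,1,1)}+s_{(n-3,2,1)}+h_{n-4}\,h_2[h_2],$$
in agreement with the tables in [S].

## 3. Proof of Theorem B

We use the Schur–Weyl equivalence between homogeneous polynomial functors of degree $n$ and $S_n$-modules. The module is the multilinear part of the value of the functor at $\mathbb C^n$. In particular, these functors form a semisimple category.

### The functor $\mathcal L$ and part 1

Regard $T(V)$ as the enveloping algebra of the free Lie superalgebra $\mathfrak g$ on the odd space $V$. Let $B\subset T(V)$ be the enveloping algebra of $[\mathfrak g,\mathfrak g]$. Embed $\Lambda(V)$ in $T(V)$ by
$$x_1\wedge\dots\wedge x_a\mapsto\frac1{a!}\sum_{\pi\in S_a}\operatorname{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(a)}.$$
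By the Poincaré–Birkhoff–Witt theorem for Lie superalgebras, multiplication gives a natural isomorphism
$$\Lambda(V)\otimes B\xrightarrow{\ \sim\ }T(V). \tag{4}$$

Thus $T(V)$ is a free right $B$-module, and $0\to V\otimes T(V)\to T(V)\to\mathbb C\to0$ is a free resolution over $B$. Hence $\operatorname{Tor}_2^B(\mathbb C,\mathbb C)=0$. A connected graded algebra with this property is free on any graded complement of $B_+^2$ in $B_+$. By semisimplicity we may choose such a complement $\mathcal KV$ functorially. Then
$$T(V)\cong\Lambda(V)\otimes T(\mathcal KV). \tag{5}$$
Taking characters shows that $\mathcal K$ has character $1-(1-p_1)E=K$. So $\mathcal K\cong\bigoplus_{c\ge0}\mathbb S_{(2,1^c)}$.

Define
$$V_0=V,\qquad V_{i+1}=\mathcal K(V_i),\qquad \mathcal LV=\bigoplus_{i\ge0}V_i,$$
where $\mathcal K$ is always applied to $V_i$ as an ordinary vector space. By (3), $\mathcal L$ has character $L$. Also $\mathcal L_{\ge2}V=\mathcal L(\mathcal KV)$.

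Iterating (5) gives
$$T(V)\cong\Lambda(V_0)\otimes\dots\otimes\Lambda(V_{i-1})\otimes T(V_i).$$
Since $V_i$ lies in polynomial degrees at least $2^i$, these isomorphisms stabilise in each degree. This proves part 1.

### Part 2

For a vector space $Z$, the ideal $\operatorname{Sym}^{\ge2}Z$ of $\operatorname{Sym}Z$ has the natural linear free resolution of Buchsbaum and Eisenbud [BE]:
$$\cdots\to\operatorname{Sym}Z\otimes\mathbb S_{(2,1,1)}Z\to\operatorname{Sym}Z\otimes\mathbb S_{(2,1)}Z\to\operatorname{Sym}Z\otimes\mathbb S_{(2)}Z\to\operatorname{Sym}^{\ge2}Z\to0. \tag{6}$$
The last map is multiplication. The others are restrictions of the Koszul differential of $\operatorname{Sym}Z\otimes\Lambda Z$, using the inclusions $\mathbb S_{(2,1^c)}Z\subset\Lambda^cZ\otimes\operatorname{Sym}^2Z$.

The total space of the exact complex (6) is
$$R(Z)=\operatorname{Sym}^{\ge2}Z\ \oplus\ (\operatorname{Sym}Z\otimes\mathcal KZ)\ \subset\ \operatorname{Sym}(Z\oplus\mathcal KZ).$$
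When elements of $Z$ and of $\mathcal KZ$ both have symmetric degree one, every map in (6) raises symmetric degree by one.

We claim that
$$\operatorname{Sym}(\mathcal LV)=\mathbb C\ \oplus\ V\ \oplus\ \bigoplus_{i\ge0}\operatorname{Sym}(V_0\oplus\dots\oplus V_{i-1})\otimes R(V_i). \tag{7}$$
Consider a summand $\operatorname{Sym}^{a_0}V_0\otimes\dots\otimes\operatorname{Sym}^{a_j}V_j$ of the left side, with $a_j>0$.

* If $a_j\ge2$, it belongs to the term $i=j$.
* If $a_j=1$ and $j\ge1$, it belongs to the term $i=j-1$.
* Otherwise it is $V$.

Each summand thus occurs exactly once on the right, which proves (7).

Define the differential to be zero on $\mathbb C\oplus V$. On the $i$th term, let it be the identity tensored with the differential of $R(V_i)$. Every such term is exact, so the cohomology is $\mathbb C\oplus V$. Replacing $V$ by $\mathcal KV$ gives the statement for $\mathcal L_{\ge2}$.

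For $n\ge2$, taking multilinear parts gives an exact sequence of $S_n$-modules
$$0\to Vh_{n-1}(n)\to\dots\to Vh_1(n)\to Vh_0(n)\to0,$$
whose kernel at $Vh_k(n)$ has characteristic $U_k(n)$. The complex for $\mathcal L_{\ge2}$ has the single cohomology module $S^{(2,1^{n-2})}$. This answers the first question.

### Part 3

Let $x_1,\dots,x_n$ be the standard basis of $V=\mathbb C^n$. Let $\partial_i$ be the odd derivation of $T(V)$ with $\partial_ix_j=\delta_{ij}$. The augmented complex of injective words is the multilinear part of $T(V)\otimes\operatorname{Sym}V$, with differential
$$w\otimes g\mapsto\sum_i\partial_iw\otimes x_ig.$$
Here $w$ is the word and $g$ records the unused letters. (For the link between this complex and Lie superalgebras, see [MW].)

An odd derivation is also a derivation of the superbracket, and scalars are central. By induction on degree, $\partial_i$ vanishes on $[\mathfrak g,\mathfrak g]$, and hence on $B$. On $\Lambda(V)\subset T(V)$ it acts as the usual contraction.

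By (4), the complex $T(V)\otimes\operatorname{Sym}V$ is therefore the Koszul complex $\Lambda V\otimes\operatorname{Sym}V$ tensored with $B$. By part 1,
$$B=T(\mathcal KV)\cong\bigoplus_k\Lambda^k(\mathcal L_{\ge2}V).$$
So the complex is the $GL(V)$-equivariant direct sum of the subcomplexes
$$(\Lambda V\otimes\operatorname{Sym}V)\otimes\Lambda^k(\mathcal L_{\ge2}V).$$
The Koszul complex has homology $\mathbb C=\Lambda^0V\otimes\operatorname{Sym}^0V$. Hence the multilinear part of the $k$th subcomplex has homology $e_k[L_{\ge2}]|_n$, carried by words with no unused letters. This proves part 3 and answers the second question. ∎

## 4. Character estimates

Let $w_\lambda$ be the coefficient of $s_\lambda$ in $W(u,v)$, and put $f^\lambda=\chi^\lambda(1)$. By Frobenius reciprocity, $w_\lambda$ is the multiplicity of the character $v$ in $S^\lambda|_{C_{n-1}}$ minus the multiplicity of $u$ in $S^\lambda|_{C_n}$. Thus
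$$w_\lambda=\frac1{n-1}\sum_{d\mid n-1}c_d(v)\,\chi^\lambda(d^{(n-1)/d},1)-\frac1n\sum_{d\mid n}c_d(u)\,\chi^\lambda(d^{n/d}), \tag{8}$$
where $c_d$ is the Ramanujan sum, so $|c_d|\le\varphi(d)$.

For $d\ge2$ dividing $n$ or $n-1$, put $m=\lfloor n/d\rfloor$ and $X_d=|\chi^\lambda(d^m,1^{n-dm})|$. Then
$$w_\lambda\ge\frac{f^\lambda}{n(n-1)}-\varepsilon,\qquad \varepsilon=\sum_{N\in\{n-1,n\}}\frac1N\sum_{1<d\mid N}\varphi(d)X_d. \tag{9}$$
Exactly one of $n-1,n$ is even, and $\sum_{d\mid N}\varphi(d)=N$. Therefore
$$n(n-1)\,\varepsilon\le nX_2+2n^2\max_{d\ge3}X_d. \tag{10}$$

As in [Ho], we treat shapes with a long row separately, and handle the others with bounds of Swanson and Fomin–Lulov. Here the main term has order $f^\lambda/n^2$ rather than $f^\lambda/n$, and classes with a fixed point also occur. Put
$$g_k=f^{(n-k,k)}=\frac{n(n-1)\cdots(n-k+2)\,(n-2k+1)}{k!},\qquad B_d=\binom{\lfloor n/d\rfloor}{\lfloor k/d\rfloor}.$$

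**Lemma 2.** *We always have $X_d\le m!$. If $\lambda=(n-k,\nu)$ with $\nu\vdash k\le n/2$, then*
$$f^\lambda\ge g_kf^\nu\qquad\text{and}\qquad X_d\le B_df^\nu.$$

*Proof.* The dimension bound also appears in [Ho]; here is a direct proof. Take a standard tableau of shape $(n-k,k)$ and keep its first row. Place the entries of its second row in $\nu$, in the relative order given by any standard tableau of shape $\nu$. The $i$th entry in the top row of $\nu$ is at least the $i$th smallest of these entries, so the result is standard. This construction is injective.

By the Murnaghan–Nakayama rule, $X_d$ is at most the number of ways to remove $m$ successive $d$-rim hooks from $\lambda$. Any such sequence ends at the $d$-core, which is $\emptyset$ or $(1)$. A partition of $d$-weight $j$ has at most $j$ removable $d$-rim hooks. Hence $X_d\le m!$.

For the last bound, use the $d$-runner abacus [JK, §2.7]. Removing a rim hook moves one bead one step along its runner, and beads on a runner never pass each other. Mark the bead of the first row of $\lambda$. It remains the largest bead on its runner, and the unmarked beads initially represent $\nu$.

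Consequently, the moves of the unmarked beads reduce $\nu$ to its $d$-core. Their number is the $d$-weight $j$ of $\nu$, and $j\le\lfloor k/d\rfloor$. The whole sequence is determined by this subsequence and its $j$ positions among the $m$ moves.

There are at most $f^\nu$ such subsequences. Indeed, each gives a chain of partitions that refines to a standard tableau of shape $\nu$, and that tableau determines the chain. So $X_d\le\binom mjf^\nu$. Finally, $j\le\lfloor k/d\rfloor\le m/2$ gives $\binom mj\le B_d$. ∎

**Lemma 3** (Swanson [Sw]). *Let $M\ge0$. If every cell $(i,j)$ of $\lambda$ satisfies $i+j-1\le n-M$, then*
$$f^\lambda\ge\frac1{M+1}\binom nM.$$
*The hypothesis holds whenever $\lambda_1$, $\lambda_1'$ and $\lfloor n/2\rfloor+1$ are all at most $n-M$.*

*Proof.* Swanson proves that the product of the hook lengths of $\lambda$ is at most $\prod_{(i,j)\in\lambda}(i+j-1)$. We recall the deduction.

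The values $i+j-1$ fill an interval $\{1,\dots,\rho\}$, and the repeated values fill an interval starting at $2$. Set aside one copy of each of $1,\dots,\rho$. Among the remaining $n-\rho\ge M$ values, the $a$th smallest is at most $a+1$. So the $M$ smallest have product at most $(M+1)!$.

The other $n-M$ values fill $\{1,\dots,\rho\}$, so their product is at most $(n-M)!$. The hook formula now gives the bound.

For the last sentence, a cell with $i,j\ge2$ satisfies $i+j-1\le ij/2+1\le n/2+1$. ∎

Fomin and Lulov [FL] proved that for $\mu\vdash dm$,
$$|\chi^\mu(d^m)|\le A_{d,m}\,(f^\mu)^{1/d},\qquad A_{d,m}=\frac{m!\,d^m}{((dm)!)^{1/d}}.$$
Stirling's bounds give $A_{d,m}\le e^{1/12}\sqrt{2\pi m}<3\sqrt m$.

Let $c$ be the number of removable corners of $\lambda$. Then $c(c+1)/2\le n$, so $c<\sqrt{2n}$. We have
$$X_d\le A_{d,m}\,c^{1-1/d}(f^\lambda)^{1/d}. \tag{11}$$
For $d\mid n$ this is immediate. For $d\mid n-1$, apply the Fomin–Lulov bound to the $c$ constituents of $S^\lambda|_{S_{n-1}}$ and use the concavity of $x^{1/d}$.

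## 5. Proofs of Theorem D and Corollary E

Let $n\ge33$. Tensoring with the sign character gives $\omega W(u,v)=W(u^*,v^*)$. We may therefore assume $\lambda_1\ge\lambda_1'$. Write $\lambda=(n-k,\nu)$. We compute $w_\lambda$ for $k\le2$ and show that $w_\lambda>0$ for $k\ge3$.

**Case $k\le2$.** Consider a character $z$ of $C_N$. It occurs once in the permutation module $\mathbb C^N$. Let $M_N$ be the permutation module on $2$-subsets of $\{1,\dots,N\}$.

* If $N$ is odd, $z$ occurs $(N-1)/2$ times in each of $M_N$ and $\Lambda^2\mathbb C^N$.
* If $N$ is even, the antipodal pairs form the only non-free orbit. The two multiplicities are then $N/2-1+\mathbf 1_{z\text{ even}}$ and $N/2-1+\mathbf 1_{z\text{ odd}}$.

In the representation ring,
$$S^{(n-1,1)}=\mathbb C^n-1,\qquad S^{(n-2,2)}=M_n-\mathbb C^n,\qquad S^{(n-2,1,1)}=\Lambda^2\mathbb C^n-\mathbb C^n+1.$$
Their restrictions to $S_{n-1}$ are $\mathbb C^{n-1}$, $M_{n-1}-1$ and $\Lambda^2\mathbb C^{n-1}$. Subtracting multiplicities gives the following values of $w_\lambda$.

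| $\lambda$ | $n$ even | $n$ odd |
|---|---|---|
| $(n)$ | $\mathbf 1_{v=0}-\mathbf 1_{u=0}$ | $\mathbf 1_{v=0}-\mathbf 1_{u=0}$ |
| $(n-1,1)$ | $\mathbf 1_{u=0}$ | $\mathbf 1_{u=0}$ |
| $(n-2,2)$ | $\mathbf 1_{u\text{ odd}}-\mathbf 1_{v=0}$ | $\mathbf 1_{v\text{ even}}-\mathbf 1_{v=0}$ |
| $(n-2,1,1)$ | $\mathbf 1_{u\text{ even}}-\mathbf 1_{u=0}$ | $\mathbf 1_{v\text{ odd}}-\mathbf 1_{u=0}$ |

The negative entries all equal $-1$, and they occur exactly in cases (i)–(iii).

**Case $k=3$.** Here $B_2=\lfloor n/2\rfloor$, $B_3=\lfloor n/3\rfloor$, and $B_d=1$ for $d\ge4$. By Lemma 2,
$$\frac{\varepsilon}{f^\nu}\le\frac12+\frac23+2<\frac{n-5}6=\frac{g_3}{n(n-1)}.$$
So $w_\lambda>0$ by (9).

**Case $4\le k\le14$.** Since $k\le n/2$, each $B_d$ is nondecreasing in $k$, and $B_d\le B_3$ for $d\ge3$. By (9), (10) and Lemma 2, it suffices to prove
$$g_k>nB_2+2n^2B_3. \tag{12}$$
For $k\le13$ we have
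$$\frac{g_{k+1}}{g_k}=\frac{n-k+1}{k+1}\cdot\frac{n-2k-1}{n-2k+1}\ge\frac{21}{14}\cdot\frac68>1.$$
On each range $k_0\le k\le k_1$ below, we therefore use $g_k\ge g_{k_0}$. We bound the right side of (12) at $k_1$, using $\binom aj\le a^j/j!$.

| $[k_0,k_1]$ | bound for $nB_2+2n^2B_3$ | bound at $n=33$ | $g_{k_0}$ at $n=33$ |
|---|---|---|---|
| $[4,5]$ | $n^3/8+2n^3/3$ | $<28{,}500$ | $35{,}464$ |
| $[6,8]$ | $n^5/384+n^4/9$ | $<234{,}000$ | $870{,}232$ |
| $[9,14]$ | $n^8/645120+n^6/972$ | $<3{,}600{,}000$ | $24{,}682{,}944$ |

In each row, $g_{k_0}/n^{k_0}$ increases with $n$, while the bound divided by $n^{k_0}$ decreases. So (12) holds for all $n\ge33$.

**Case $k\ge15$.** Lemma 3 with $M=15$ gives
$$f^\lambda\ge\frac1{16}\binom n{15}>\sqrt2\,n^5.$$
The last inequality holds at $n=33$, where the two sides are $64{,}822{,}395$ and less than $5.6\cdot10^7$. It persists because $\binom n{15}/n^5$ increases with $n$. By (11),
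$$\frac{X_d}{f^\lambda}\le3\sqrt{n/d}\;n^{-\frac92(1-1/d)}.$$
Now (10) gives
$$\frac{n(n-1)\varepsilon}{f^\lambda}\le\frac3{\sqrt2}\,n^{-3/4}+2\sqrt3\,n^{-1/2}<0.16+0.61<1.$$
So $w_\lambda>0$, and Theorem D is proved. ∎

*Proof of Corollary E.* Take $u=n_S$ and $v=(n-1)_S$. As residues, $u=0$ exactly when $n\in P(S)$, and $v=0$ exactly when $n-1\in P(S)$.

Suppose $n$ is odd. Then $u^*=u$, so every case of Theorem D requires $u=0$. Conversely, if $u=0$, then (i) or (iii) applies.

Suppose $n$ is even and $2\in S$. Then $v^*=v$ and $u$ is even. Also $u^*=u+n/2\ne0$, because $n/n_S$ is odd. So failure requires $u=0$ or $v=0$. Either condition gives (i) or (ii).

Suppose $n$ is even and $2\notin S$. Then $u$ is odd, so only the conjugate cases can occur. Failure occurs exactly when $u^*$ is even and either $u^*=0$ or $v=0$. Finally, $u^*$ is even exactly when $n\equiv2\pmod4$, and $u^*=0$ exactly when $n/2\in P(S)$. ∎

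## 6. Proof of Theorem C

If $n\ge4$ is a power of $2$, then $u=0$ and $v\ne0$, so $s_{(n)}$ has coefficient $-1$, as Sundaram observed. For all other $n\ge33$, Corollary E gives positivity.

For small $n$ we use the next lemma. It rests on a group-algebra factorisation of Zagier [Z], which Hanlon and Stanley [HS] related to the Whitehouse module.

**Lemma 4.** *Let $\alpha=e^{2\pi iu/n}$ and $\beta=e^{2\pi iv/(n-1)}$ have orders $a$ and $b$. If $ab\nmid j(j-1)$ for all $2\le j<n$, then $W(u,v)$ is Schur-positive.*

*Proof.* Put $\zeta=\alpha/\beta$. It has order $ab$, since $a$ and $b$ are coprime. In $\mathbb CS_n$ define
$$\sigma_i=\zeta\cdot(i\ \,i{+}1),\qquad \delta_j=\sigma_1\cdots\sigma_{j-1},\qquad \gamma_j=\sigma_1\delta_j,\qquad T_j=\delta_1+\dots+\delta_j,$$
where $\delta_1=1$. The braid relations give $\delta_j\sigma_i=\sigma_{i+1}\delta_j$ for $i\le j-2$. Hence $\gamma_j\delta_i=\delta_{i+1}\delta_j$ for $1\le i<j$. Summing over $i$ gives $\gamma_jT_{j-1}=(T_j-1)\delta_j$, that is,
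$$T_j(1-\delta_j)=(1-\gamma_j)T_{j-1}. \tag{13}$$

The element $\gamma_j$ is $\zeta^j$ times a $(j-1)$-cycle, so $\gamma_j^{\,j-1}=\zeta^{j(j-1)}$. By hypothesis, $1-\gamma_j$ is therefore invertible for $2\le j<n$. By (13) and induction, $T_{n-1}$ is invertible.

Taking $j=n$ in (13) shows that, on any $S^\lambda$, the operator $T_{n-1}$ embeds $\ker(1-\delta_n)$ in $\ker(1-\gamma_n)$. The first kernel is the eigenspace of an $n$-cycle for the eigenvalue $\zeta^{1-n}=\alpha$. The second is the eigenspace of an $(n-1)$-cycle for the eigenvalue $\zeta^{-n}=\beta$. Hence $w_\lambda\ge0$. ∎

For $Lie^{(2)}$, the number $ab$ is the odd part of $n(n-1)$. Let $3\le n\le32$, with $n$ not a power of $2$. Lemma 4 applies in the following cases.

* **$n\equiv2,3\pmod4$.** Here $ab=\binom n2$ is odd. If it divided $j(j-1)$, it would divide the smaller positive number $\binom j2$.
* **$n=5,9,13,17,25,29$.** Here $n$ is an odd prime power, so it cannot divide $j(j-1)$ for $2\le j<n$.
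* **$n=12,20,24,28$.** Here $n-1$ is an odd prime power, so $ab\mid j(j-1)$ forces $j=n-1$. Then $j(j-1)\equiv2\pmod n$, so the odd part of $n$ does not divide it.

Only $n=21$ remains, with $u=1$ and $v=4$. The Ramanujan sums in (8) have absolute value $2$ for $d=4,20$ and $1$ otherwise. So $w_\lambda\ge f^\lambda/420-Y/20$, where
$$Y=X_2+X_3+2X_4+X_5+X_7+X_{10}+2X_{20}+X_{21}.$$
It suffices to prove $f^\lambda>21Y$. Both sides are unchanged by conjugating $\lambda$, so assume $\lambda_1\ge\lambda_1'$ and write $\lambda=(21-k,\nu)$.

For $k\le2$ we argue directly. The first table in Section 5 is valid for $n=21$. Since $n$ is odd and $u=u^*\ne0$, it shows that $\lambda$ and $\lambda'$ both have nonnegative coefficients.

For $3\le k\le10$, Lemma 2 gives the following bounds, and in each column $f^\lambda>21Y$.

| | $k=3$ | $k=4$ | $5\le k\le10$ |
|---|---|---|---|
| upper bound for $Y/f^\nu$ | $25$ | $68$ | $321$ |
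| lower bound for $f^\lambda/f^\nu$ | $1120$ | $4655$ | $14364$ |

For $k\ge11$, Lemma 3 with $M=10$ gives $f^\lambda\ge\binom{21}{10}/11>32000$. We have
$$c\le6,\qquad A_{2,10}^2=4^{10}\Big/\binom{20}{10}<5.68,\qquad A_{3,7}<3.$$
Use (11) for $d=2$, the Fomin–Lulov bound itself for $d=3$, and $X_d\le m!$ for the other $d$. This gives
$$Y\le5.84\,(f^\lambda)^{1/2}+3\,(f^\lambda)^{1/3}+275.$$
At $f^\lambda=32000$ the right side is less than $1420$, and $21\cdot1420<32000$. Its ratio to $f^\lambda$ decreases as $f^\lambda$ grows. So $f^\lambda>21Y$ here too, which completes the proof. ∎
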